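\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\half}{\tfrac12}

\title{The critical exponent of endless self-avoiding walks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A self-avoiding walk is endless if it remains self-avoiding when it is repeated periodically. Clisby predicted that the number $e_n$ of endless walks of length $n$ has no power-law correction to its exponential growth $\mu^n$, so that its critical exponent $\gamma$ equals $1$. We establish this value on the square lattice, in the sense that $\sum_n e_n\mu^{-n}n^{-s}$ converges precisely when $s>1$. Quantitatively, the average of $e_n\mu^{-n}$ over $n\leq N$ is $O(\log^6 N)$. The main tool is a matching argument which unfolds a planar walk without recording where it was folded.
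\end{abstract}

\maketitle

\section{Motivation}

The number $c_n$ of $n$-step self-avoiding walks from the origin of $\Z^2$ is expected to grow like $n^{\gamma-1}\mu^n$, where $\mu=\lim c_n^{1/n}$ is the connective constant and $\gamma=43/32$ \cite{Nienhuis}. There are similar predictions for polygons, bridges and other classes of walks, each with its own exponent; see \cite{MS}. On the square lattice, the rigorous bounds are far from these predictions.

The factor $n^{\gamma-1}$ is attributed to the two ends of the walk, which are less constrained than its interior. In 2013, Clisby \cite{Clisby} removed the ends by counting only those walks which can be repeated periodically without creating an intersection. On the basis of enumerations and a heuristic argument, he predicted that the power of $n$ then disappears altogether.

In this paper we confirm the predicted value of the exponent on the square lattice. We use no exact solution, and we do not need to know the value of $\mu$ or of any other exponent. A periodic walk can be taken apart into bridges, at a polynomial cost whose exponent is unknown. We show that self-avoidance at the points where the bridges meet repays this cost, up to logarithms.

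\section{Introduction}

Let $\omega_0=0,\omega_1,\dots,\omega_n$ be a nearest-neighbor walk in $\Z^2$, and extend it to all integer times by the rule $\omega_{i+n}=\omega_i+\omega_n$. The walk is \emph{endless} if this extension is self-avoiding. We write $e_n$ for the number of endless walks of length $n\geq 1$. Clisby \cite{Clisby} showed that $e_n^{1/n}\to\mu$, and conjectured that $e_n\sim A\mu^n$ for a constant $A>0$. In particular, he predicted that the analog of $\gamma$ for these walks is exactly $1$.

As far as we know, the upper bounds on $e_n$ in the literature are those inherited from $e_n\leq c_n$. Hammersley and Welsh \cite{HW} proved that $\log(c_n/\mu^n)=O(\sqrt n)$. This was improved by Hutchcroft \cite{Hutchcroft}, and for infinitely many $n$ by Duminil-Copin, Ganguly, Hammond and Manolescu \cite{DGHM}. A recent preprint of Lu \cite{Lu} gives $\log(c_n/\mu^n)\leq\exp(C\sqrt{\log n})$. All of these bounds allow $e_n\mu^{-n}$ to grow faster than any power of $n$.

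Our main result is the following.

\begin{theorem}\label{t.upper}
There is a constant $C$ such that for all $N\geq 2$,
\[
\sum_{n=1}^N\frac{e_n\mu^{-n}}{n}\leq C\log^6N.
\]
\end{theorem}

Under Clisby's conjecture this sum would be asymptotic to $A\log N$. The complementary statement is much easier, and follows quickly from work of Kesten.

\begin{theorem}\label{t.lower}
We have $\sum_{n\geq 1}e_n\mu^{-n}/n=\infty$.
\end{theorem}

Together, the two theorems identify the exponent.

\begin{corollary}\label{c.exponent}
On the square lattice, the following hold.
\begin{enumerate}[(i)]
\item The series $\sum_n e_n\mu^{-n}n^{-s}$ converges if and only if $s>1$. In particular, if $e_n=n^{\gamma-1+o(1)}\mu^n$, then $\gamma=1$.
\item The average $\frac1N\sum_{n\leq N}e_n\mu^{-n}$ is at most $C\log^6N$ for every $N\geq2$, and at least $(\log N)^{-2}$ for infinitely many $N$.
\end{enumerate}
\end{corollary}

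\begin{remark}
These results fall short of the full conjecture $e_n\sim A\mu^n$. They determine the exponent as an abscissa of convergence, but they do not show that $\log(e_n\mu^{-n})/\log n$ converges. We return to this in Section \ref{s.towards}.
\end{remark}

To describe the proof we need bridges, which we take to begin and end at midpoints of horizontal edges. We regard lattice paths as curves in the plane, and write $|\beta|$ for the number of lattice vertices on a path $\beta$.

\begin{definition}
A \emph{bridge} of \emph{width} $w=w(\beta)$ is a self-avoiding lattice path $\beta$ from $(\half,0)$ to a point of the line $x=w+\half$, all of whose other points satisfy $\half<x<w+\half$. We allow the empty bridge, of width $0$. A \emph{cut} of $\beta$ is a line $x=j+\half$, with $j\in\{1,\dots,w\}$, which meets $\beta$ in exactly one point. A bridge is \emph{irreducible} if it has exactly one cut.
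\end{definition}

Any two bridges can be concatenated, and splitting a bridge at its cuts gives its unique factorization into irreducible \emph{factors}. Adding half an edge at the start and removing half an edge at the end identifies our bridges $\beta$ with the usual bridges of $|\beta|$ steps. We may therefore use the following classical result (see also \cite[Section 4.2]{MS}).

\begin{theorem}[Kesten \cite{Kesten}]\label{t.kesten}
The weights $\mu^{-|\beta|}$ of the irreducible bridges sum to $1$.
\end{theorem}

Throughout, $X_1,X_2,\dots$ are independent irreducible bridges with this law, and $X_{[i]}$ is the concatenation $X_1\cdots X_i$. Thus $\Pr(X_{[i]}=\beta)=\mu^{-|\beta|}$ for every bridge $\beta$ with $i$ factors.

Theorem \ref{t.kesten} lets us count the periodic walks which cross some vertical line only once. Any other periodic walk which drifts to the right consists, in each period, of a bridge running to the right and a narrower bridge running back. If we ignore the interaction between these two bridges, then we must sum freely over their numbers of factors, and we lose a power of $N$. To do better, we use the constraint at each turn.

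\begin{definition}\label{d.below}
For bridges $\alpha,\beta$, let $\beta^{\uparrow}$ be the translate of $\beta$ by $(0,1)$. We write $\alpha\prec\beta$ if $w(\alpha)<w(\beta)$, the paths $\alpha$ and $\beta^\uparrow$ are disjoint, and on each cut of $\alpha$ all points of $\beta^\uparrow$ lie above the point of $\alpha$. For nonempty $\beta$ we let
\[
F(\beta)=\sum_{\alpha\prec\beta}\mu^{-|\alpha|}=\sum_{i\geq0}\Pr(X_{[i]}\prec\beta).
\]
\end{definition}

\begin{theorem}\label{t.turn}
Let $N\geq2$ and $L=1+\lceil\log_2N\rceil$. Then for every $m\geq1$,
\[
\E\left[F(X_{[m]})\,\mathbf 1_{w(X_{[m]})\leq N}\right]\leq 10L.
\]
\end{theorem}

The usual way to bound the weight of a turn is to reflect one of its two arms, as in \cite{HW} and \cite{Madras}. This map is many-to-one, because the reflected walk need not reveal where the turn was. In Section \ref{s.unfold} we replace it by an injection, which sometimes reflects before the turn and leaves a zigzag behind. Zigzags in bridges were studied by Duminil-Copin and Hammond \cite{DCH}. The closest earlier work is that of Lu \cite{Lu}, who uses the planar order of the two arms at a turn to offset a renewal factor, and who also works with two successive folds of a bridge. We open turns by deleting an edge in the same way as in \cite{Lu}. The injection is built in stages, like the element matchings of discrete Morse theory (see \cite{Jonsson}).

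Section \ref{s.back} collects some standard facts and proves Theorem \ref{t.lower}. We prove Theorem \ref{t.turn} in Section \ref{s.unfold}, derive the estimates we need from it in Section \ref{s.turn}, and prove Theorem \ref{t.upper} and Corollary \ref{c.exponent} in Section \ref{s.count}.

\section{Proof background}\label{s.back}

Bridges have two symmetries which preserve $|\beta|$ and $w(\beta)$. We can reflect a bridge in the horizontal axis. We can also \emph{reverse} it, by traversing it backwards, reflecting it in a vertical line, and translating it to start at $(\half,0)$. Both operations preserve the law of $X_1$, and reversal reverses the order of the factors.

Planarity enters only through the following form of the Jordan curve theorem.

\begin{observation}\label{o.jordan}
Let $\Gamma$ be a simple polygonal path which joins the two boundary lines of a closed vertical strip and otherwise lies in its interior. Then the complement of $\Gamma$ in the strip has two components, an upper one and a lower one. If a vertical line in the strip meets $\Gamma$ in just one point, then the half-lines above and below that point lie in the upper and lower components, respectively.\qed
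\end{observation}

Next we record three facts about the widths $S_i=w(X_{[i]})$. For real $w>0$, define
\[
T(w)=\min\{i: S_i\geq w\},\qquad U(w)=\E T(w)=\sum_{i\geq0}\Pr(S_i<w).
\]
Every factor has width at least $1$, so $T(w)\leq\lceil w\rceil$ and $U(1)=1$. The function $U$ is nondecreasing, is at least $1$, and tends to infinity.

\begin{observation}\label{o.renewal}
For all $w,w'>0$ and all integers $u,m\geq1$,
\begin{align}
U(w+w')&\leq U(w)+U(w'),\label{e.subadd}\\
\Pr(S_u\geq w)&\leq u/U(w),\label{e.wide}\\
\Pr(S_m<w)&\leq 2^{1-m/(3U(w))}.\label{e.narrow}
\end{align}
\end{observation}

\begin{proof}
Restarting the sequence at time $T(w)$ gives \eqref{e.subadd}. For the other two bounds, divide the factors into consecutive groups of $u$. The index of the first group of total width at least $w$ is geometric, with mean $1/\Pr(S_u\geq w)$. Since $T(w)$ is at most $u$ times this index, we obtain \eqref{e.wide}.

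Now take $u=\lceil 2U(w)\rceil\leq 3U(w)$. Markov's inequality gives $\Pr(S_u<w)=\Pr(T(w)>u)\leq\half$. If $S_m<w$, then each of the first $\lfloor m/u\rfloor$ groups has width less than $w$, which gives \eqref{e.narrow}.
\end{proof}

Call an endless walk \emph{positive} if $\omega_n$ has positive abscissa. Since $\omega_n\neq0$, every endless walk is a rotation of a positive one. A \emph{cut} of a positive endless walk is a line $x=j+\half$, $j\in\Z$, which its periodic extension crosses exactly once. Let $e_n'$ and $e_n''$ count the positive endless walks of length $n$ with and without a cut, respectively. Then
\begin{equation}\label{e.split}
e_n'\leq e_n\leq 4(e_n'+e_n'').
\end{equation}

\begin{lemma}\label{l.cuts}
For every $N\geq1$,
\[
\sum_{n=1}^N\frac{e_n'\mu^{-n}}{n}=\sum_{j=1}^N\frac1j\Pr\big(|X_{[j]}|\leq N\big).
\]
\end{lemma}

\begin{proof}
Let $e_{n,j}'$ count the positive endless walks of length $n$ in which exactly $j\geq1$ of the $n$ steps cross a cut. Let $b_{n,j}$ count the bridges with $n$ vertices and $j$ factors.

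Mark one of the $j$ steps in such a walk. The period which begins at the midpoint of the marked step is a bridge counted by $b_{n,j}$. It has a distinguished vertex, namely the one whose index is divisible by $n$. Conversely, repeating a bridge with a distinguished vertex recovers the walk and its marked step. Hence $je_{n,j}'=nb_{n,j}$. Multiplying by $\mu^{-n}/(nj)$ and summing gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lower}]
By monotone convergence, the right side in Lemma \ref{l.cuts} tends to $\sum_j1/j=\infty$ as $N\to\infty$. Now apply \eqref{e.split}.
\end{proof}

Lemma \ref{l.cuts} also shows that the walks with a cut contribute $O(\log N)$ to the sum in Theorem \ref{t.upper}. The rest of the paper deals with $e_n''$.

\section{Unfolding without multiplicity}\label{s.unfold}

Consider a lattice path which begins and ends at midpoints of horizontal edges. Its horizontal steps divide it into vertical \emph{runs}, each of which may be a single vertex. We number the runs $0,1,2,\dots$ in order.

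We write $h^s$ for the path obtained from $h$ by reflecting everything after run $s$ in the vertical line containing that run. This operation only changes the signs of horizontal steps. In particular, it preserves $|h|$ and the numbering of the runs, and it satisfies
\[
(h^s)^s=h,\qquad (h^s)^t=(h^t)^s.
\]
It need not preserve self-avoidance.

\begin{definition}\label{d.hairpin}
A \emph{hairpin} is a self-avoiding lattice path from $(\half,0)$ to the midpoint of a horizontal edge, such that:
\begin{enumerate}[(a)]
\item exactly one run, the \emph{tip}, has maximal abscissa, and after its initial point the path stays in $x>\half$ until it reaches the tip;
\item the final point lies strictly to the left of all other points;
\item all points of the path on the line $x=\half$, other than the initial point, lie above the initial point.
\end{enumerate}
For integers $n,W\geq1$, let $\cH_{n,W}$ be the set of hairpins with $n$ vertices whose tip has abscissa in $\{W+1,\dots,2W\}$.
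\end{definition}

\begin{theorem}\label{t.matching}
For all $n$ and $W$, the size of $\cH_{n,W}$ is at most the number of bridges with $n$ vertices.
\end{theorem}

Fix $n$ and $W$, and write $\cH=\cH_{n,W}$. A run of $h\in\cH$ is \emph{early} if its abscissa exceeds $W$ and the part of $h$ before it lies strictly to its left. A run is \emph{late} if the part of $h$ after it lies strictly to its left. We say that $s$ is a \emph{pivot} of $h$ if run $s$ is early and $h^s$ is self-avoiding. The tip is both early and late, and it is always a pivot.

If $s$ is a pivot of $h$, then $h^s$ is a bridge. Indeed, let $p\geq W+1$ be the abscissa of run $s$. After its initial point, the unreflected part lies in $\half<x\leq p$. The reflected part lies in $x\geq 2p-2W\geq2$. By (b), the final point of $h^s$ lies strictly to the right of all its other points.

The geometric input to Theorem \ref{t.matching} is that two hairpins which unfold to a common bridge in the following way also unfold to a second one.

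\begin{lemma}\label{l.square}
Let $g,h\in\cH$ and $s<t$. Suppose that $s$ is a pivot of $g$, that run $t$ is late in $h$, and that $g^s=h^t$. Then $s$ is a pivot of $h$, run $t$ is late in $g$, and $h^s=g^t$.
\end{lemma}

\begin{proof}
The identity $h^s=g^t$ holds because the reflections are commuting involutions.

Let $p$ and $q$ be the abscissae of runs $s$ and $t$ in $g$. Write $g=ABC$, where $B$ goes from the first vertex of run $s$ to the last vertex of run $t$. We regard these two vertices as belonging to $B$ only. Let $A^*$ be the mirror image of $A$ in the line $x=p$, and let $C^*$ be the mirror image of $C$ in the line $x=q$. Then
\[
g^t=ABC^*,
\]
while the mirror images of $g^s$ and $h$ in the line $x=p$ are $A^*BC$ and $A^*BC^*$, respectively. In particular, $h$ begins with $A$ and ends with a translate of $C$. So run $s$ is early in $h$, and run $t$ is late in $g$.

It remains to show that $ABC^*$ is self-avoiding. The paths $ABC$, $A^*BC$ and $A^*BC^*$ are self-avoiding by hypothesis, so we need only show that $A\cap C^*=\emptyset$. Note that $A$ and $A^*$ lie on opposite sides of $x=p$, and that $C$ and $C^*$ lie on opposite sides of $x=q$.

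We work in the strip $D=\{\half\leq x\leq 2p-\half\}$. Since $g,h\in\cH$ and $p\geq W+1$, we have
\begin{equation}\label{e.inside}
ABC\subseteq\{x\leq 2p-2\},\qquad A^*BC^*\subseteq\{x\geq2\}.
\end{equation}
Let $C'$ be the path $C$ stopped at its first visit to $x=\half$, which exists by (b). By (a) and \eqref{e.inside}, the simple path $\Gamma=A^*BC'$ crosses $D$ and meets its boundary only at its endpoints. Both $A$ and $C^*$ are disjoint from $\Gamma$.

The path $A$ is connected and lies in $D$. By (c) for $g$, it begins on the left boundary of $D$ below the endpoint of $C'$. By Observation \ref{o.jordan}, $A$ lies in the lower component of $D\setminus\Gamma$.

The path $C^*$ ends to the right of $D$ by (b) for $h$, and it does not meet the left boundary of $D$ by \eqref{e.inside}. From any point of $C^*\cap D$ we can therefore follow $C^*$ within $D$ until we reach the right boundary. By (c) for $h$, we arrive there above the initial point of $A^*$. Thus $C^*\cap D$ lies in the upper component, and $A\cap C^*=\emptyset$.
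\end{proof}

\begin{proof}[Proof of Theorem \ref{t.matching}]
We match hairpins with bridges in stages $s=0,1,2,\dots$. At stage $s$, we match $h$ with $h^s$ whenever $s$ is a pivot of $h$ and neither $h$ nor $h^s$ was matched at an earlier stage. There are no conflicts within a stage, since $h\mapsto h^s$ is injective.

\smallskip
\noindent\textbf{Claim:} If run $t$ is late in $h\in\cH$, and $h^t$ is matched at a stage $s\leq t$, then $h$ is matched by the end of stage $s$.
\smallskip

To deduce the theorem, take any $h\in\cH$ and let run $t$ be its tip. If $h^t$ is matched before stage $t$, then $h$ is matched by the claim. Otherwise $h^t$ is still available at stage $t$. Since $t$ is a pivot of $h$, the hairpin $h$ is matched at that stage if it was not matched before. So every hairpin is matched.

We prove the claim by induction on $s$, for all $h$ and $t$ simultaneously. Let $g$ be the hairpin matched with $h^t$. Then $s$ is a pivot of $g$ and $g^s=h^t$. If $s=t$, then $g=h$ and we are done. If $s<t$, then Lemma \ref{l.square} shows that $s$ is a pivot of $h$, that run $t$ is late in $g$, and that $h^s=g^t$.

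Suppose that $h$ is unmatched at the end of stage $s$. Then $h^s=g^t$ must have been matched at some stage $s'<s$. By the induction hypothesis applied to $g$ and $t$, the hairpin $g$ was matched by the end of stage $s'$. This is a contradiction, since $g$ was matched at stage $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.turn}]
Fix $W\geq1$. Let $\mathcal P_W$ be the set of pairs $(\alpha,\beta)$ such that $\alpha\prec\beta$, the bridge $\beta$ has $m$ factors, and $W\leq w(\alpha)<2W$.

Given such a pair and an arbitrary bridge $\eta$, form the path which traverses $\alpha$ backwards, passes through $(0,0)$ and $(0,1)$, and then traverses $(\beta\eta)^\uparrow$. Reflect it in a vertical line and translate it to start at $(\half,0)$. The result is a hairpin whose tip has abscissa $w(\alpha)+1$. Indeed, (a) and (b) hold by construction. Self-avoidance and (c) follow from Definition \ref{d.below}, because the copy of $\eta$ lies beyond the last cut of $\alpha$.

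This hairpin has $|\alpha|+|\beta|+|\eta|+2$ vertices. It determines $\alpha$ and $\beta\eta$, and hence also $\beta$ and $\eta$, since $m$ is fixed. For $0<z<1/\mu$ the generating function $B(z)=\sum_\eta z^{|\eta|}$ of all bridges is finite, and Theorem \ref{t.matching} gives
\[
z^2B(z)\sum_{(\alpha,\beta)\in\mathcal P_W}z^{|\alpha|+|\beta|}\leq B(z).
\]
Cancelling $B(z)$ and letting $z$ increase to $1/\mu$, we obtain
\[
\sum_{(\alpha,\beta)\in\mathcal P_W}\mu^{-|\alpha|-|\beta|}\leq\mu^2\leq9.
\]
We sum this over the at most $L$ powers of two $W\leq N$. The empty bridge $\alpha$ contributes at most $1$ more, for a total of at most $9L+1\leq10L$.
\end{proof}

\section{Estimates for a single turn}\label{s.turn}

From now on we fix $N\geq2$, and keep the notation $L=1+\lceil\log_2N\rceil$. We will often use the fact that the relation $\alpha\prec\beta$ survives the deletion of final factors from $\alpha$. It also survives the deletion of final factors from $\beta$, provided that what remains is still wider than $\alpha$.

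Along with $F$, we need the probability that a random bridge stays below $\beta$ for as long as it is the narrower of the two. For nonempty $\beta$, define
\[
G(\beta)=\Pr\big(X_{[T-1]}\prec\beta\big),\qquad\text{where }T=T(w(\beta)).
\]

\begin{lemma}\label{l.FG}
Let $\beta$ and $\eta$ be nonempty bridges, with $w(\beta)\leq N$. Then
\begin{align}
G(\beta\eta)&\leq G(\beta),\label{e.Gmono}\\
F(\beta\eta)&\leq F(\beta)+G(\beta)\,U(w(\eta)),\label{e.Fext}\\
G(\beta)\,U(w(\beta))&\leq 2L\,F(\beta).\label{e.GF}
\end{align}
\end{lemma}

\begin{proof}
Write $w=w(\beta)$ and $T=T(w)$. If $X_{[i]}\prec\beta\eta$ for some $i\geq T-1$, then $X_{[T-1]}\prec\beta$. This gives \eqref{e.Gmono}.

For \eqref{e.Fext}, we count the indices $i$ with $X_{[i]}\prec\beta\eta$. Those with $i<T$ satisfy $X_{[i]}\prec\beta$, so their expected number is at most $F(\beta)$. Those with $i\geq T$ satisfy $S_i-S_T<w(\eta)$, and there are none unless $X_{[T-1]}\prec\beta$. Since $T$ is a stopping time, their expected number is at most $G(\beta)U(w(\eta))$.

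For \eqref{e.GF}, let $u_0=0$ and $u_r=2^{r-1}$ for $r\geq1$. Since $T\leq N\leq u_L$, at most $L$ of the intervals $(u_r,u_{r+1}]$ meet $[1,T]$. As $S_T\geq w$, there is an $r$ such that
\[
u_r\leq T-1\qquad\text{and}\qquad S_{u_{r+1}}-S_{u_r}\geq w/L.
\]
If $X_{[T-1]}\prec\beta$, then for this $r$ we also have $X_{[u_r]}\prec\beta$. Put $f(i)=\Pr(X_{[i]}\prec\beta)$. For each fixed $r$, the increment $S_{u_{r+1}}-S_{u_r}$ is independent of $X_{[u_r]}$. A union bound and \eqref{e.wide} therefore give
\[
G(\beta)\leq\frac1{U(w/L)}\sum_{r\geq0}(u_{r+1}-u_r)f(u_r).
\]
The terms with $r=0,1$ are $f(0)$ and $f(1)$. Since $f$ is nonincreasing, the term with $r\geq2$ is at most $2\sum_{u_{r-1}<i\leq u_r}f(i)$. So the sum is at most $2F(\beta)$. Finally, $U(w/L)\geq U(w)/L$ by \eqref{e.subadd}.
\end{proof}

\begin{lemma}\label{l.G}
For $1\leq m\leq N$,
\[
\E\left[G(X_{[m]})\,\mathbf 1_{S_m\leq N}\right]\leq\frac{121L^3}{m}.
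\]
\end{lemma}

\begin{proof}
Let $\theta=m/(6L)$. We first show that
\begin{equation}\label{e.rare}
\Pr\big(U(S_m)<\theta\big)\leq 1/m.
\end{equation}
If $\theta\leq1$, the event is empty. Otherwise, let $w_0\geq2$ be the least positive integer with $U(w_0)\geq\theta$. By \eqref{e.subadd} we have $U(w_0)\leq U(w_0-1)+1\leq2\theta$. The event in question is $\{S_m<w_0\}$, and by \eqref{e.narrow} its probability is at most $2^{1-L}\leq1/N\leq 1/m$.

On this event we use $G\leq1$. On its complement, \eqref{e.GF} gives $G(X_{[m]})\leq(2L/\theta)F(X_{[m]})$ whenever $S_m\leq N$. By \eqref{e.rare} and Theorem \ref{t.turn}, the expectation is at most $1/m+(12L^2/m)\cdot10L$.
\end{proof}

\section{Endless walks without cuts}\label{s.count}

\subsection{Opening the deepest backtrack}\label{s.open}

Let $(\omega_i)_{i\in\Z}$ be the extension of a positive endless walk of length $n$ which has no cut. Write $x_i$ for the abscissa of $\omega_i$, so that $x_{i+n}=x_i+v$ for some $v\geq1$. The quantity
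\[
\Delta=\max_{s\leq t}\,(x_s-x_t)
\]
is finite. It is also positive, since a positive walk which never steps left has a cut. Choose $s<t$ attaining the maximum, with $t-s$ as small as possible. Maximality gives
\begin{equation}\label{e.extreme}
x_i\leq x_s\ \text{ for all }i\leq t,\qquad x_i\geq x_t\ \text{ for all }i\geq s.
\end{equation}
In particular, $t<s+n$.

By the minimality of $t-s$, the step from $\omega_s$ to $\omega_{s+1}$ goes to the left. The vertex $\omega_{s-1}$ is distinct from $\omega_{s+1}$, and by \eqref{e.extreme} it is not to the right of $\omega_s$. So the edge $\omega_{s-1}\omega_s$ is vertical. In the same way, the edge $\omega_t\omega_{t+1}$ is vertical. We call these two edges the \emph{right turn} and the \emph{left turn}, and record their directions by $\sigma\in\{\mathrm{up},\mathrm{down}\}^2$. Since $x_{t+1}=x_t\neq x_{s+n}$, we have $t+1\leq s+n-1$.

Deleting the turns from one period leaves the two paths
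\[
b=(\omega_s,\dots,\omega_t),\qquad a=(\omega_{t+1},\dots,\omega_{s+n-1}).
\]
Attach an outward horizontal half-edge to both ends of each. By \eqref{e.extreme} and periodicity, $a$ becomes a translate of a bridge, and $b$ becomes a mirror image of a bridge. Their widths are
\[
w(b)=\Delta+1\leq n,\qquad w(a)=w(b)+v,
\]
and $|a|+|b|=n$. The triple $(\sigma,a,b)$ determines the periodic sequence of steps up to a shift, so it arises from at most $n$ endless walks.

At each turn, we read the adjacent copies of $a$ and $b$ away from the turn. We reflect the picture, as needed, so that both run from left to right and $a$ starts one unit below $b$. Let $a_1,b_1$ be the resulting bridges at the right turn, and let $a_2,b_2$ be those at the left turn. Then $a_2$ and $b_2$ are the reversals of $a_1$ and $b_1$, up to a reflection in the horizontal axis which is determined by $\sigma$.

\begin{observation}\label{o.constraints}
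The triple $(\sigma,a,b)$ has the following properties.
\begin{enumerate}[(i)]
\item For $k=1,2$, if $\alpha$ consists of initial factors of $a_k$ and $w(\alpha)<w(b)$, then $\alpha\prec b_k$.
\item No cut of $a$ is at horizontal distance at least $w(b)$ from both ends of $a$.
\end{enumerate}
\end{observation}

\begin{proof}
The path $b_k^\uparrow$ is disjoint from $a_k$, starts above it, and lies in the strip spanned by $a_k$, because $w(b)<w(a)$. So it lies in the upper component determined by $a_k$, and (i) follows from Observation \ref{o.jordan}.

A cut as in (ii) would be a line $x=\ell$ with $x_s<\ell<x_t+v$. By \eqref{e.extreme} and periodicity, every $\omega_i$ with $i\leq t$ lies to its left, and every $\omega_i$ with $i\geq s+n$ lies to its right. It would therefore be a cut of the endless walk.
\end{proof}

\subsection{Summing over the two bridges}

\begin{proof}[Proof of Theorem \ref{t.upper}]
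By \eqref{e.split} and Lemma \ref{l.cuts}, it suffices to show that $\sum_{n\leq N}e_n''\mu^{-n}/n=O(L^6)$.

We first fix $\sigma$ and $b$, and sum $\mu^{-|a|}$ over the bridges $a$ which can accompany them. Split $a_2$ at its first cut at distance at least $w(b)$ from its start. Such a cut exists, since $w(a)>w(b)$.

The first part is a possible value of the stopped bridge $X_{[T]}$, where $T=T(w(b))$. By Observation \ref{o.constraints}(i), this value satisfies $X_{[T-1]}\prec b_2$. So the possible first parts have total weight at most $G(b_2)$.

By Observation \ref{o.constraints}(ii), the second part, which may be empty, has width less than $w(b)$. Read from the right turn, it consists of initial factors of $a_1$, so it is a bridge $\alpha\prec b_1$. The possible second parts therefore have total weight at most $F(b_1)$.

Since each triple arises from at most $n$ walks, we conclude that
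\begin{equation}\label{e.reduce}
\sum_{n=1}^N\frac{e_n''\mu^{-n}}{n}\leq\sum_\sigma\ \sum_{b:\,1\leq w(b)\leq N}\mu^{-|b|}F(b_1)G(b_2).
\end{equation}
Fix $\sigma$, and let $Z_m$ be the contribution to the inner sum from the bridges $b$ with $m$ factors, where $1\leq m\leq N$. Since $G\leq1$, Theorem \ref{t.turn} gives $Z_1\leq10L$.

For $m\geq2$ we separate the two turns by splitting $b$ in the middle. Let $\beta_1$ consist of the first $\lceil m/2\rceil$ factors of $b_1$, and let $\beta_2$ consist of the first $\lfloor m/2\rfloor$ factors of $b_2$. These use complementary sets of factors of $b$. The weights $\mu^{-|b|}$ make the factors of $b$ independent, and their law is invariant under reversal and reflection. Hence $\beta_1$ and $\beta_2$ are independent, and are distributed as $X_{[\lceil m/2\rceil]}$ and $X_{[\lfloor m/2\rfloor]}$.

When $w(b)\leq N$, both halves have width at most $N$, and Lemma \ref{l.FG} gives
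\begin{align*}
F(b_1)G(b_2)&\leq\big(F(\beta_1)+G(\beta_1)U(w(\beta_2))\big)\,G(\beta_2)\\
&\leq F(\beta_1)G(\beta_2)+2L\,G(\beta_1)F(\beta_2).
\end{align*}
Each half has at least $m/3$ factors. By independence, Theorem \ref{t.turn} and Lemma \ref{l.G},
\[
Z_m\leq(1+2L)\cdot10L\cdot\frac{363L^3}{m}=O\!\left(\frac{L^5}{m}\right).
\]
Summing over $m\leq N$ and over the four values of $\sigma$ shows that \eqref{e.reduce} is $O(L^6)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.exponent}]
For $s\leq1$ the series diverges by Theorem \ref{t.lower}. For $s>1$, Theorem \ref{t.upper} shows that the terms with $2^{k-1}<n\leq2^k$ contribute $O(k^62^{-(k-1)(s-1)})$, which is summable. This proves (i).

The upper bound in (ii) follows from Theorem \ref{t.upper}, because $1/N\leq1/n$ for $n\leq N$. If the average were less than $(\log N)^{-2}$ for all large $N$, then the terms with $2^{k-1}<n\leq2^k$ would contribute $O(k^{-2})$ to the series in Theorem \ref{t.lower}. That series would then converge, which is a contradiction.
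\end{proof}

\subsection{Towards the full asymptotics}\label{s.towards}

Two things separate Corollary \ref{c.exponent} from the estimate $e_n\asymp\mu^n$. The first is the power of the logarithm, which we have not tried to optimize. The second is that our bounds are summed over $n$. Already for walks with a cut, a bound at each length calls for local information about the law of $|X_1|$, which Theorem \ref{t.kesten} does not supply.

Clisby's prediction also covers higher dimensions. The proof of Theorem \ref{t.lower} works on $\Z^d$ with hyperplanes in place of lines, so the exponent is at least $1$ for every $d\geq2$. Our upper bound depends on Lemma \ref{l.square}, where a third path separates $A$ from $C^*$. We do not know a substitute for this step in three dimensions.

\end{document}
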